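\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\nT}{\mathbb{T}}
\newcommand{\nL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Short Proof for the pseudo-Hasegawa-Mima Model]
{A Short Proof of Global Well-posedness for the inviscid
three-dimensional pseudo-Hasegawa-Mima model}
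\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-Hasegawa-Mima model is an inviscid three-dimensional system which
Cao, Farhat and Titi proposed as a tractable relative of the Hasegawa-Mima
equations of plasma turbulence. They proved that it is globally well-posed.
We give a short proof of their theorem, for the same data and including its
quantitative estimates. One application of the contraction principle produces
the solution on the whole time interval, with no smooth approximate solutions,
no compactness argument and no Calder\'on-Zygmund theory. The construction
uses no regularity in the vertical variable, so it gives well-posedness for a
larger class of data. Vertical regularity is recovered afterwards from
translation invariance.
\end{abstract}

\maketitle

\section{Introduction}

In a magnetized plasma, the interaction of drift waves with ion-acoustic waves
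is modeled by the inviscid three-dimensional Hasegawa-Mima equations
(see \cite{HM}, \cite{CFT}):
\begin{equation*}
\partial_t(\Delta_h\phi-\phi)+J(\phi,\Delta_h\phi)+v_d\,\partial_y\phi
-\partial_zw=0,
\qquad
\partial_tw+J(\phi,w)+\partial_z\phi=0 .
\end{equation*}
The unknowns are the electrostatic potential $\phi$ and the ion velocity $w$
along the magnetic field. The subscript $h$ refers to the horizontal variables
$\bx=(x,y)$, $J$ is the Jacobian in these variables, and $v_d$ is a constant.

Global solutions are known for the two-dimensional equation, which is close to
the planar Euler equations \cite{GH}, and for three-dimensional variants with
full \cite{ZG} or partial \cite{CGT} dissipation. To treat a problem that is
both three-dimensional and inviscid, Cao, Farhat and Titi \cite{CFT} proposed
the pseudo-Hasegawa-Mima model
\begin{equation}\label{PHM}
\partial_tw+\bu\cdot\nabla_hw-U_0L\,\partial_z\omega=0,
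\qquad
\partial_t\omega+\bu\cdot\nabla_h\omega-\frac{U_0}{L}\,\partial_zw=0
\end{equation}
on $\nT^3$, where $\nT=\mathbb{R}/L\mathbb{Z}$ and $U_0$ is a constant. The
horizontal velocity is given by the Biot-Savart law $\bu=K*\omega$. Here $*$
is convolution in $\bx$ only, and $K=(-\partial_yG,\partial_xG)$, where $G$ is
the Green function of the Laplacian on $\nT^2$. For the pair
$f=(\theta,\eta)=(w+L\omega,\,w-L\omega)$, the model reads
\begin{equation}\label{system}
\begin{gathered}
\partial_t\theta+\bu\cdot\nabla_h\theta-U_0\partial_z\theta=0,
\qquad
\partial_t\eta+\bu\cdot\nabla_h\eta+U_0\partial_z\eta=0,\\
\bu=\bu[f]:=\frac{1}{2L}\,K*(\theta-\eta).
\end{gathered}
\end{equation}

The main result of \cite{CFT} (Theorems 4.4 and 4.5 there) is that
\eqref{system} is globally well-posed for bounded data $f^0$ with
$\nabla_hf^0\in L^\infty_zL^4_h$ and $\partial_zf^0\in L^2$. Its proof, the
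only one we know, starts from a new logarithmic Sobolev inequality, used
together with the growth rate in $p$ of the Calder\'on-Zygmund constants.
It then runs an iteration for $C^2$ data, with separate inductions for the
horizontal gradient, the vertical derivative and the successive differences.
After a first passage to the limit, general data are reached by mollification
and a second passage to the limit.

Our route is as follows. In section 2, we bound $\nabla_h\bu$ by cutting the
kernel $K$ at one radius; this replaces both the logarithmic Sobolev
inequality and the singular integral theory. In section 3, we prescribe the
velocity. No single moving frame removes both vertical derivatives from
\eqref{system}, but with the velocity prescribed the two equations decouple,
and each can be put in its own frame. There $z$ is only a parameter, so the
linear problem is solved by a formula for rough data, and its $L^2$ estimate
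needs no vertical derivative. In section 4, we show that the linear solution
map preserves a single condition,
$\norm{\nabla_h\bu(t)}_{L^\infty}\le C_0e^{\kappa t}$, and is a contraction
under it. The bound on $\partial_zf$ comes last, by comparing the solution
with its own vertical translates. In particular, the hypothesis on
$\partial_zf^0$ is not needed for well-posedness (Theorem~\ref{existence} and
Corollary~\ref{dependence}).

The individual tools are not new. From \cite{CFT} we take the variables
$(\theta,\eta)$, the linearized system, the use of a logarithmic bound and of
the lines $z\pm U_0t=\mathrm{const}$, and the $L^2$ estimate for differences.
The cut of the kernel is the argument of Beale, Kato and Majda \cite{BKM}.
Constructions of planar Euler flows by characteristics go back to Wolibner
\cite{Wolibner} and Kato \cite{Kato}; see \cite{CS}, \cite{DL} for recent
elementary versions. That the Lipschitz norm of the velocity obeys a linear
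integral inequality is also familiar from the Euler equations
\cite[Chapter 4]{MB}, \cite{Vishik}. The weighted norm in the contraction
argument is Bielecki's \cite{Bielecki}. Deducing regularity from stability and
translation invariance is the usual way to get $BV$ bounds from Kruzhkov's
$L^1$ estimate for conservation laws \cite{Kruzhkov}.

\section{Preliminaries}

We write $\norm{\cdot}_p$ for the norm of $L^p(\nT^3)$, and
\[
\norm{\varphi}_{\infty,4}=\esssup_{z}\norm{\varphi(\cdot,z)}_{L^4(\nT^2)}.
\]
Vectors carry the Euclidean norm and matrices the operator norm. As in
\cite{CFT}, $\nL^p=L^p(\nT^3)\times L^p(\nT^3)$, and any norm of a pair is the
sum of the norms of its two components. We fix an arbitrary $T>0$ and set
\[
\cX=\Big\{f\in C([0,T];\nL^2):\
\esssup_{t\in[0,T]}\norm{\nabla_hf(t)}_{\infty,4}<\infty\Big\}.
\]

The kernel $K$ is divergence free and has mean zero, so the same is true of
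$\bu[f]$ on almost every horizontal plane. The function
$G-\frac1{2\pi}\log|\bx|$ has constant Laplacian in $(-L,L)^2$ and is
therefore smooth there. Hence
\begin{equation}\label{kernel}
|K(\bx)|\le c\,|\bx|^{-1},\qquad |\nabla_hK(\bx)|\le c\,|\bx|^{-2},
\qquad 0\ne\bx\in[-L/2,L/2]^2,
\end{equation}
where $c$ is independent of $L$ by scaling. Below, $c$ denotes absolute
constants that may vary, while $C\ge1$ is one fixed absolute constant, large
enough for the next two statements.

\begin{lemma}\label{log}
Let $M\ge0$ and $R\ge e^2$. If $\norm{f}_\infty\le M$ and
$L^{1/2}\norm{\nabla_hf}_{\infty,4}\le MR$, then
\[
\norm{\nabla_h\bu[f]}_\infty\le \frac{CM}{L}\log R .
\]
\end{lemma}

\begin{proof}
Put $r=LR^{-2}<L/4$. Let $\chi$ be the periodic cutoff which, on
$[-L/2,L/2]^2$, equals $1$ for $|\bx|\le r$, vanishes for $|\bx|\ge2r$, and is
affine in $|\bx|$ in between. Since $|\nabla_h\chi|\le2/|\bx|$, the bounds
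\eqref{kernel} give
\[
\norm{\chi K}_{L^{4/3}(\nT^2)}\le c\,r^{1/2}=\frac{cL^{1/2}}{R},
\qquad
\norm{\nabla_h((1-\chi)K)}_{L^1(\nT^2)}\le c\int_r^L\frac{d\rho}{\rho}
=2c\log R .
\]
On almost every plane we have
\[
2L\,\nabla_h\bu[f]
=(\chi K)*\nabla_h(\theta-\eta)+\nabla_h((1-\chi)K)*(\theta-\eta).
\]
By H\"older's inequality, the right-hand side is bounded by $cM+2cM\log R$.
\end{proof}

\begin{proposition}\label{product}
For pairs $f,g\in\nL^2$ with $\norm{\nabla_hf}_{\infty,4}<\infty$,
\[
\norm{\bu[g]\cdot\nabla_hf}_2
\le CL^{-1/2}\norm{g}_2\norm{\nabla_hf}_{\infty,4}.
\]
\end{proposition}

\begin{proof}
By \eqref{kernel}, $\norm{K}_{L^{4/3}(\nT^2)}\le cL^{1/2}$. For functions
$\sigma,\varphi$ on $\nT^2$, the inequalities of H\"older and Young then give
\[
\norm{(K*\sigma)\cdot\nabla_h\varphi}_{L^2}
\le\norm{K*\sigma}_{L^4}\norm{\nabla_h\varphi}_{L^4}
\le cL^{1/2}\norm{\sigma}_{L^2}\norm{\nabla_h\varphi}_{L^4}.
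\]
Apply this on each plane and take the $L^2$ norm in $z$.
\end{proof}

We also recall the method of characteristics for Lipschitz fields. Let $a\ge0$
be continuous on $[0,T]$ and $A(t)=\int_0^ta(s)\,ds$. Let $V$ be a bounded
Borel vector field on $[0,T]\times\nT^2$ such that each $V(t,\cdot)$ is
divergence free and $a(t)$-Lipschitz. By the Cauchy-Lipschitz and Liouville
theorems, its flow $X_t$ preserves area, $X_t$ and $X_t^{-1}$ are
$e^{A(t)}$-Lipschitz, and $(t,\bx)\mapsto(t,X_t(\bx))$ is bi-Lipschitz.
Bi-Lipschitz changes of variables preserve $W^{1,4}$ and obey the chain rule
\cite[Theorem 2.2.2]{Ziemer}. So, for $\varphi^0\in W^{1,4}(\nT^2)$, the
function $\varphi(t)=\varphi^0\circ X_t^{-1}$ belongs to
$W^{1,4}((0,T)\times\nT^2)$ and satisfies
\begin{equation}\label{planar}
\partial_t\varphi+V\cdot\nabla_h\varphi=0,
\qquad
\norm{\nabla_h\varphi(t)}_{L^4(\nT^2)}
\le e^{A(t)}\norm{\nabla_h\varphi^0}_{L^4(\nT^2)}.
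\end{equation}

\section{The Linearized System}

Given $g\in C([0,T];\nL^2)$, we put $\bv=\bu[g]$ and consider
\begin{equation}\label{linear}
\partial_t\theta+\bv\cdot\nabla_h\theta-U_0\partial_z\theta=0,
\qquad
\partial_t\eta+\bv\cdot\nabla_h\eta+U_0\partial_z\eta=0 .
\end{equation}
We look for $f=(\theta,\eta)\in\cX$ satisfying \eqref{linear} in the sense of
distributions on $(0,T)\times\nT^3$. The products belong to
$L^\infty(0,T;L^2)$ by Proposition~\ref{product}.

Write $\varphi^\sharp(t,\bx,z)=\varphi(t,\bx,z-U_0t)$. This substitution
commutes with $\nabla_h$, and it preserves the norms $\norm{\cdot}_p$ and
$\norm{\cdot}_{\infty,4}$ and the space $C([0,T];L^2)$. It turns the first
equation of \eqref{linear} into the equivalent equation
\begin{equation}\label{frame}
\partial_t\theta^\sharp+\bv^\sharp\cdot\nabla_h\theta^\sharp=0 .
\end{equation}
The same holds for $\eta$ with $-U_0$ in place of $U_0$, so in both proofs of
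this section we treat only $\theta$.

\begin{theorem}\label{linear-existence}
Let $f^0\in\nL^\infty$ with $\norm{\nabla_hf^0}_{\infty,4}<\infty$. Suppose
that $\norm{\nabla_h\bv(t)}_\infty\le a(t)$ on $[0,T]$, with $a$ continuous,
and let $A(t)=\int_0^ta(s)\,ds$. Then \eqref{linear} has a solution $f\in\cX$
with $f(0)=f^0$ such that, for all $t\in[0,T]$ and $p\in[1,\infty]$,
\begin{equation}\label{linear-bounds}
\norm{f(t)}_p=\norm{f^0}_p,
\qquad
\norm{\nabla_hf(t)}_{\infty,4}\le e^{A(t)}\norm{\nabla_hf^0}_{\infty,4}.
\end{equation}
\end{theorem}

\begin{proof}
Choose Borel representatives of $\theta^0$ and $\bv$ such that every
$\bv(t,\cdot,z)$ is $a(t)$-Lipschitz, divergence free and of mean zero. (Take
the pointwise limit of horizontal mollifications of $\bv$, and put $\bv=0$ for
a null set of exceptional $(t,z)$.) In particular, $\bv$ is bounded. For each
$z$, let $X_{t,z}$ be the flow on $\nT^2$ of $\bv^\sharp(\cdot,\cdot,z)$, and
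define $\theta$ by
\[
\theta^\sharp(t,\bx,z)=\theta^0\big(X_{t,z}^{-1}(\bx),z\big).
\]
This function is Borel, because $X_{t,z}^{-1}(\bx)$ is a pointwise limit of
Picard iterates, which are Borel in $(t,\bx,z)$.

For almost every $z$ we have $\theta^0(\cdot,z)\in W^{1,4}(\nT^2)$. Hence
\eqref{planar} and Fubini's theorem give \eqref{frame} and the gradient bound.
Since each $X_{t,z}$ preserves area, the linear map
$\theta^0\mapsto\theta^\sharp(t)$ is an isometry of every $L^p(\nT^3)$.
Finally, $\theta^\sharp\in C([0,T];L^2)$: for continuous $\theta^0$ this
follows from dominated convergence, and the isometry extends it to all
$\theta^0\in L^2$ by density.
\end{proof}

The next estimate will give, in turn, the contraction, uniqueness, continuous
dependence and vertical regularity.

\begin{proposition}\label{stability}
For $i=1,2$, let $g_i\in C([0,T];\nL^2)$, and let $f_i\in\cX$ solve
\eqref{linear} with velocity $\bv_i=\bu[g_i]$. Then, for all $t\in[0,T]$,
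\[
\norm{(f_1-f_2)(t)}_2\le\norm{(f_1-f_2)(0)}_2
+CL^{-1/2}\int_0^t\norm{\nabla_hf_2}_{\infty,4}\norm{g_1-g_2}_2\,ds .
\]
\end{proposition}

\begin{proof}
By \eqref{frame}, the difference $\delta=(\theta_1-\theta_2)^\sharp$ satisfies
\[
\partial_t\delta=-\bv_1^\sharp\cdot\nabla_h\delta-F^\sharp,
\qquad F=\bu[g_1-g_2]\cdot\nabla_h\theta_2 .
\]
The right-hand side is in $L^\infty(0,T;L^2)$ by Proposition~\ref{product}.
Thus $\delta$ is Lipschitz in time with values in $L^2$, and we may take the
inner product of the equation with $\delta$. For almost every $(t,z)$, we have
$\delta\in W^{1,4}(\nT^2)$, hence $\delta^2\in H^1(\nT^2)$, while
$\bv_1^\sharp\in L^2(\nT^2)$ is divergence free. Therefore
$\int_{\nT^2}\bv_1^\sharp\cdot\nabla_h(\delta^2)\,d\bx=0$, and
$\frac12\frac{d}{dt}\norm{\delta}_2^2\le\norm{F}_2\norm{\delta}_2$. It follows
that $\norm{\delta(t)}_2\le\norm{\delta(0)}_2+\int_0^t\norm{F}_2\,ds$. Add the
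corresponding inequality for $\eta$ and apply Proposition~\ref{product}.
\end{proof}

\section{Global Existence and Uniqueness}

\begin{definition}\label{solution}
An \emph{$\cX$-solution} of \eqref{system} with data $f^0$ is a pair $f\in\cX$
with $f(0)=f^0$ that solves \eqref{linear} with $g=f$. It is a \emph{weak
solution} if, in addition, $\partial_zf,\partial_tf\in L^\infty(0,T;\nL^2)$.
\end{definition}

The second notion is that of \cite[Definition 4.1]{CFT}. The integral
identities used there are equivalent to our formulation, because
$f\in C([0,T];\nL^2)$ and $\nabla_h\cdot\bu=0$.

To the data $f^0$ we attach the numbers
\[
M=\norm{f^0}_\infty,\qquad N=\norm{\nabla_hf^0}_{\infty,4},\qquad
Q=\frac{CL^2N}{\norm{f^0}_2},\qquad \kappa=\frac{CM}{L},
\]
with $Q=0$ if $f^0=0$, and
\begin{equation}\label{constants}
C_0=\kappa\log(e^2+Q),\quad J_0=\exp\big(C_0Te^{\kappa T}\big),\quad
\Lambda=CL^{-1/2}J_0N,\quad H_0=e^{\Lambda T}.
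\end{equation}
Up to the value of the absolute constant $C$, the numbers $C_0$, $J_0$, $H_0$
are the constants $C_0$, $J_0(T)$, $H_0(T)$ of \cite{CFT}. Since
$\norm{f^0}_2\le L^{3/2}M$ and $C\ge1$, we have
\begin{equation}\label{NMQ}
L^{1/2}N\le MQ .
\end{equation}

\begin{theorem}\label{existence}
Let $f^0\in\nL^\infty$ with $N<\infty$. Then \eqref{system} has an
$\cX$-solution $f$ with data $f^0$ such that, for all $t\in[0,T]$ and
$p\in[1,\infty]$,
\begin{gather}
\norm{f(t)}_p=\norm{f^0}_p,\qquad
\norm{\nabla_hf(t)}_{\infty,4}\le J_0N,\label{f-bounds}\\
\norm{\nabla_h\bu(t)}_\infty\le\frac{CM}{L}\log(e^2+J_0Q).\label{u-bound}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{Step 1}: The solution map.
Let $a(t)=C_0e^{\kappa t}$ and $A(t)=\int_0^ta(s)\,ds$, so that
\[
a(t)=C_0+\kappa A(t),\qquad e^{A(t)}\le J_0\qquad\text{on }[0,T].
\]
Consider the set
\[
\cS=\big\{g\in C([0,T];\nL^2):\
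\norm{\nabla_h\bu[g(t)]}_\infty\le a(t)\ \text{for all }t\in[0,T]\big\}.
\]
It contains $0$. It is closed in $C([0,T];\nL^2)$, since $g\mapsto\bu[g]$ is
continuous in $L^2$ and an $L^\infty$ bound is preserved under limits of
distributions. For $g\in\cS$, let $\Phi g\in\cX$ be the solution of
\eqref{linear} with data $f^0$. It exists by Theorem~\ref{linear-existence}
and is unique by Proposition~\ref{stability}.

\textbf{Step 2}: $\Phi$ maps $\cS$ into itself.
By \eqref{linear-bounds} and \eqref{NMQ}, the pair $f=\Phi g$ satisfies
$\norm{f(t)}_\infty=M$ and
$L^{1/2}\norm{\nabla_hf(t)}_{\infty,4}\le MQe^{A(t)}$.
Lemma~\ref{log} with $R=(e^2+Q)e^{A(t)}$ gives
\[
\norm{\nabla_h\bu[f(t)]}_\infty\le\kappa\log R=C_0+\kappa A(t)=a(t).
\]

\textbf{Step 3}: $\Phi$ is a contraction.
Give $\cS$ the complete metric
$d(g_1,g_2)=\sup_te^{-2\Lambda t}\norm{(g_1-g_2)(t)}_2$. By
\eqref{linear-bounds} we have $\norm{\nabla_h\Phi g_2(t)}_{\infty,4}\le J_0N$,
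so Proposition~\ref{stability} gives
\[
\norm{(\Phi g_1-\Phi g_2)(t)}_2
\le\Lambda\int_0^t\norm{g_1-g_2}_2\,ds
\le\tfrac12e^{2\Lambda t}\,d(g_1,g_2).
\]
Hence $\Phi$ has a fixed point $f$, which is an $\cX$-solution. The bounds
\eqref{f-bounds} follow from \eqref{linear-bounds}. Then \eqref{u-bound}
follows from \eqref{NMQ} and Lemma~\ref{log} with $R=e^2+J_0Q$.
\end{proof}

\begin{corollary}\label{dependence}
Let $f$ be the solution of Theorem~\ref{existence}, and let $\tilde f$ be any
$\cX$-solution of \eqref{system}, with data $\tilde f^0$. Then
\begin{equation}\label{lipschitz}
\sup_{t\in[0,T]}\norm{\tilde f(t)-f(t)}_2\le H_0\norm{\tilde f^0-f^0}_2 .
\end{equation}
In particular, $f$ is the only $\cX$-solution with data $f^0$.
\end{corollary}

\begin{proof}
Proposition~\ref{stability}, with $f_1=g_1=\tilde f$ and $f_2=g_2=f$, gives
\[
\norm{(\tilde f-f)(t)}_2\le\norm{\tilde f^0-f^0}_2
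+\Lambda\int_0^t\norm{\tilde f-f}_2\,ds .
\]
Now apply Gronwall's lemma.
\end{proof}

No regularity in $z$ has been used so far. Adding it, we obtain the main
theorem.

\begin{theorem}[{\cite[Theorem 4.4]{CFT}}]\label{main}
Let $T>0$, and let $f^0=(\theta^0,\eta^0)\in\nL^\infty$ satisfy
$\norm{\nabla_hf^0}_{\infty,4}<\infty$ and $\partial_zf^0\in\nL^2$. Then
\eqref{system} has exactly one weak solution $f$ on $[0,T]$ with data $f^0$.
On $[0,T]$ it satisfies \eqref{f-bounds}, \eqref{u-bound} and
\begin{align}
\norm{\partial_zf(t)}_2&\le H_0\norm{\partial_zf^0}_2,\label{z-bound}\\
\norm{\partial_tf(t)}_2&\le|U_0|H_0\norm{\partial_zf^0}_2+CLJ_0MN.
\label{t-bound}
\end{align}
Moreover, \eqref{lipschitz} holds for every weak solution $\tilde f$.
\end{theorem}

\begin{proof}
Let $f$ be the solution of Theorem~\ref{existence}, and let
$\tau_\ell f(t,\bx,z)=f(t,\bx,z+\ell)$. System \eqref{system} is invariant
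under vertical translations, so $\tau_\ell f$ is an $\cX$-solution with data
$\tau_\ell f^0$. By \eqref{lipschitz},
\[
\norm{\tau_\ell f(t)-f(t)}_2\le H_0\norm{\tau_\ell f^0-f^0}_2
\le H_0|\ell|\,\norm{\partial_zf^0}_2 .
\]
Dividing by $|\ell|$ and letting $\ell\to0$ proves \eqref{z-bound}. The
equations now read
$\partial_tf=U_0(\partial_z\theta,-\partial_z\eta)-\bu\cdot\nabla_hf$. By
Proposition~\ref{product} and \eqref{f-bounds},
\[
\norm{\bu\cdot\nabla_hf}_2\le CL^{-1/2}\norm{f^0}_2\,J_0N\le CLJ_0MN,
\]
which proves \eqref{t-bound}. Thus $f$ is a weak solution. Every weak solution
is an $\cX$-solution, so Corollary~\ref{dependence} gives the remaining
assertions.
\end{proof}

Finally, we return to the variables of \eqref{PHM}. Put $W=(w,L\omega)$, and
call $W$ a weak solution of \eqref{PHM} if $f=(w+L\omega,\,w-L\omega)$ is a
weak solution of \eqref{system}.

\begin{theorem}[{\cite[Theorem 4.5]{CFT}}]\label{original}
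Let $T>0$, and let $W^0\in\nL^\infty$ satisfy
$\norm{\nabla_hW^0}_{\infty,4}<\infty$ and $\partial_zW^0\in\nL^2$. Then
\eqref{PHM} has exactly one weak solution $W$ on $[0,T]$ with data $W^0$. With
the constants \eqref{constants} of the corresponding $f^0$, it satisfies
\begin{gather*}
\norm{W(t)}_\infty\le2\norm{W^0}_\infty,\qquad
\norm{\nabla_hW(t)}_{\infty,4}\le2J_0\norm{\nabla_hW^0}_{\infty,4},\\
\norm{\partial_zW(t)}_2\le2H_0\norm{\partial_zW^0}_2,\\
\norm{\partial_tW(t)}_2\le2|U_0|H_0\norm{\partial_zW^0}_2
+4CLJ_0\norm{W^0}_\infty\norm{\nabla_hW^0}_{\infty,4},\\
\norm{\nabla_h\bu(t)}_\infty\le\frac{2C}{L}\norm{W^0}_\infty
\log\Big(e^2+2CL^2J_0\frac{\norm{\nabla_hW^0}_{\infty,4}}{\norm{W^0}_2}\Big)
\end{gather*}
on $[0,T]$, where the quotient is read as $0$ if $W^0=0$. Every weak solution
$\widetilde W$ satisfies
\[
\norm{\widetilde W(t)-W(t)}_2
\le2\exp\big(2CL^{-1/2}J_0T\norm{\nabla_hW^0}_{\infty,4}\big)
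\norm{\widetilde W(0)-W^0}_2 .
\]
\end{theorem}

\begin{proof}
By the triangle inequality, $\norm{W}\le\norm{f}\le2\norm{W}$ for each of the
norms and seminorms involved. Insert this in Theorem~\ref{main}.
\end{proof}

\begin{remark}
Two points concern the comparison with the statements in \cite{CFT}.

(i) The factor $|U_0|$ in the bounds for the time derivative is missing from
the December 2011 version of \cite{CFT}. For $|U_0|\le1$ our bounds imply the
printed ones, and for $|U_0|>1$ the factor cannot be dropped from
\eqref{t-bound}. Indeed, for $\theta^0=\eta^0=\sin(2\pi z/L)$ we have $\bu=0$,
$N=0$, $H_0=1$, and \eqref{t-bound} is an equality.

(ii) As in \cite{CFT}, the velocity is defined by $\bu=K*\omega$. Thus
$\nabla_h\times\bu=\omega-\bar\omega$, where the bar is the horizontal mean.
Averaging \eqref{system} gives $\bar\theta(t,z)=\bar\theta^0(z+U_0t)$ and
$\bar\eta(t,z)=\bar\eta^0(z-U_0t)$. Hence $\nabla_h\times\bu=\omega$ for all
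times exactly when the data satisfy $\bar\omega^0=0$ and
$U_0\partial_z\bar w^0=0$.
\end{remark}

\end{document}
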